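# Proper trajectories of type ℂ\*: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bustinduy's paper arXiv:1010.6055 says that if a polynomial vector field on $\mathbb C^2$ has a proper non-algebraic trajectory of type $\mathbb C^*$, then all its trajectories are proper and all but at most one are of type $\mathbb C^*$. We show that this is false as stated, even for a cubic vector field without zeros. We then prove the sharp corrected statement: the conclusion holds except for one family of linear differential equations, and it fails throughout that family.

## 1. Introduction

Let $X$ be a polynomial vector field on $\mathbb C^2$ with finite zero set $Z$. A *trajectory* is a leaf of the foliation defined by $X$ on $\mathbb C^2\setminus Z$. Following [B1], a trajectory is *proper* if its closure in $\mathbb C^2$ is an analytic curve. It is *transcendental* if it is proper and not contained in an algebraic curve. "Of type" means "biholomorphic to".

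### Previous results

Brunella [Br] proved a structure theorem for polynomial foliations with a transcendental planar end, recalled in §4. He deduced that a field with a transcendental trajectory of type $\mathbb C$ defines, after a holomorphic automorphism, the same foliation as a constant field. Building on [Br] and [B2], Bustinduy stated the following analogue.

> **Statement B** ([B1, Theorem]). If $X$ has a transcendental trajectory of type $\mathbb C^*$, then all its trajectories are proper, and all of them are of type $\mathbb C^*$, except at most one, which is contained in an algebraic curve of type $\mathbb C$.

I know of no other proof of this statement and of no earlier correction.

### What is new

Statement B cannot be proved at full strength, because both of its conclusions can fail.

**Theorem 1.** *The vector field*
$$X=x^2\,\partial_x+\bigl(1+(x-1-\sqrt2)\,xy\bigr)\,\partial_y$$
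*has no zeros and has a closed transcendental trajectory $C$ of type $\mathbb C^*$. Every trajectory other than $C$ and the line $\{x=0\}$ is non-proper and of type $\mathbb C$.*

The next theorem proves the conclusion of Statement B in every case in which it is true.

**Theorem 2.** *Suppose that $X$ has a transcendental trajectory $C$ of type $\mathbb C^*$. Then exactly one of the following holds.*

**(I)** *$X$ has a nonconstant meromorphic first integral, and all its trajectories are proper. All of them are of type $\mathbb C^*$, except at most one, which is contained in an algebraic curve of type $\mathbb C$.*

**(II)** *Up to a polynomial automorphism and a constant factor,*
$$X=x^N\partial_x+\bigl(b(x)y+c(x)\bigr)\partial_y,\qquad N\ge1,\quad b,c\in\mathbb C[x],$$
*where $b/x^N$ has at $0$ a multiple pole or a residue not in $\mathbb Q$. The trajectory $C$ is the graph over $\mathbb C^*$ of a function meromorphic on $\mathbb C$. The only proper trajectories are $C$ and the one contained in $\{x=0\}$.*

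In case (II) there are exactly two proper trajectories, only $C$ is transcendental, and $\overline C$ is smooth. This gives the following criterion.

**Corollary.** *Under the hypothesis of Statement B, its conclusion holds if and only if $X$ has at least three proper trajectories. In particular, it holds if $X$ has a second transcendental trajectory, or if $\overline C$ is singular.*

Theorem 1 is elementary. The proof of Theorem 2 starts, as [B1] does, from Brunella's theorem and the classical normal forms of polynomials with generic fibre $\mathbb C$ or $\mathbb C^*$. It then uses only first-order linear equations, the theorems of Picard and Casorati–Weierstrass, and a $\mathbb C^*$-symmetry. No result of [B1] or [B2] is used.

## 2. A test for properness

**Lemma.** *Let $L$ be a trajectory.*

1. *If $L$ lies in an analytic curve, then $\overline L$ is an irreducible component of that curve and $L=\overline L\setminus Z$. In particular, $L$ is proper.*
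2. *If $X$ has a nonconstant meromorphic first integral, then $L$ is proper.*
3. *If $L$ is proper and a polynomial $P$ is nonconstant on $L$, then for every $t$ the set $\overline L\cap P^{-1}(t)$ has no accumulation point in $\mathbb C^2$. In particular, it is countable.*

*Proof.* (1) By the identity theorem, $L$ lies in one irreducible component $S$, and $X$ is tangent to all of $S$. In a flow box, $S$ is a locally finite union of plaques, so $S\setminus Z$ is smooth. It is connected because $S$ is irreducible. Hence it is a single trajectory, namely $L$.

(2) Write the first integral as $A/B$ with $A,B$ entire. Then $L$ lies in $\{B=0\}$ or in a curve $\{A=\kappa B\}$ with $\kappa\in\mathbb C$, and (1) applies.

(3) By (1), $\overline L$ is irreducible, and it is not contained in $P^{-1}(t)$. ∎

## 3. Proof of Theorem 1

Put $\alpha=\sqrt2$ and
$$f(x)=\sum_{k\ge0}\frac{x^k}{\alpha(\alpha+1)\cdots(\alpha+k)} .$$
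This function is entire, is not a polynomial, and has $f(0)\ne0$. Comparing coefficients gives $xf'+\alpha f=1+xf$. Hence $\varphi=f/x$ solves
$$x^2y'=1+(x-1-\alpha)\,xy, \tag{1}$$
which is the equation of the trajectories in $\{x\neq0\}$. On the line $\{x=0\}$ we have $X=\partial_y$. So this line is a trajectory, and $X$ has no zeros.

The graph of $\varphi$ over $\mathbb C^*$ is therefore a trajectory $C$ of type $\mathbb C^*$. Since $f(0)\ne0$, it equals the closed analytic curve $\{xy=f(x)\}$. The slope $\varphi(x)/x$ has an essential singularity at infinity. By Casorati–Weierstrass, the closure of $C$ in $\mathbb{CP}^2$ contains the whole line at infinity. Thus $C$ is transcendental.

The general solution of (1) is $\varphi(x)+Kx^{-1-\alpha}e^x$. So each remaining trajectory is parametrized by
$$\zeta\longmapsto\Bigl(e^\zeta,\ \varphi(e^\zeta)+K\exp\bigl(e^\zeta-(1+\alpha)\zeta\bigr)\Bigr),\qquad \zeta\in\mathbb C,$$
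for some $K\ne0$. This immersion is injective because $\alpha$ is irrational, so the trajectory is of type $\mathbb C$. It meets $\{x=1\}$ at the points
$$y=\varphi(1)+Ke^{1-2\pi i\alpha j},\qquad j\in\mathbb Z,$$
which are dense in a circle. By Lemma (3), it is not proper. ∎

**The error in [B1].** Lemma 1 of [B1] asserts that, for fields of this kind, the trajectories off $\{x=0\}$ are translates of one another in the $x$-direction. These translations do not preserve the foliation: a nontrivial translate of $C$ crosses the invariant line $\{x=0\}$.

**Related examples.** In [B3, §4.1], Bustinduy constructs complete *holomorphic* fields tangent to the graph of an entire function, with almost all trajectories non-proper. The mechanism is the same as here. The point of Theorem 1 is that the field can be polynomial while the graph is transcendental.

## 4. Proof of Theorem 2

### 4.1. The two cited results

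Let $P$ be a nonconstant polynomial. The foliation is *$P$-complete* if there is a finite set $Q\subset\mathbb C$ such that, over $\mathbb C\setminus Q$, the fibres of $P$ are transverse to $X$ and the foliation locally trivializes $P$. Paths in $\mathbb C\setminus Q$ then lift to trajectories. The resulting *holonomy maps* between fibres are biholomorphisms.

**Brunella's theorem** ([Br, Théorème]; see also [BG, §1]). *Suppose that a trajectory contains a subsurface isomorphic to $\{\rho<|s|\le1\}$, with $0\le\rho<1$, which is properly embedded in $\mathbb C^2$ and whose closure in $\mathbb{CP}^2$ contains the line at infinity. Then the foliation is $P$-complete for some polynomial $P$ whose generic fibre is of type $\mathbb C$ or $\mathbb C^*$.*

**Normal forms** (Abhyankar–Moh [AM] and Suzuki [S1] for $\mathbb C$; Saito [Sa] and Suzuki [S2] for $\mathbb C^*$). *Up to a polynomial automorphism of $\mathbb C^2$ and an affine change of its values, such a polynomial is either $P=x$ or*
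$$P=x^mz^n,\qquad z=x^\ell y+p(x).$$
*Here $m,n\ge1$ are coprime and $\ell\geq 0$. If $\ell=0$ then $p=0$. If $\ell>0$ then $p$ is a polynomial of degree less than $\ell$ with $p(0)\ne0$.*

These results do not decide whether the other trajectories are proper. For instance, the foliation in Theorem 1 is $x$-complete.

We check that Brunella's theorem applies. Let $\gamma:\mathbb C^*\to C$ be a biholomorphism. By Lemma (1), $\overline C\setminus C$ is finite. The normalization map of $\overline C$ is proper, so at each of the punctures $0,\infty$ the map $\gamma$ either extends holomorphically or tends to infinity. Since $C$ is not algebraic, $\gamma$ fails to be meromorphic at one of them. A closed punctured disc around that puncture is properly embedded by $\gamma$.

Suppose that the closure of this end missed a point of the line at infinity. In suitable linear coordinates, $y/x$ would be bounded near the puncture, and so $x\to\infty$. Then $x$ and $y/x$ would both be meromorphic there, a contradiction.

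We may therefore assume that the foliation is $P$-complete, with $P$ in normal form.

### 4.2. The case $P=x$

By transversality, $X(x)$ has no zero on a generic vertical line, so it is a nonzero polynomial $a(x)$. The holonomy maps are automorphisms of $\mathbb C$, hence affine. Differentiating them with respect to $x$ shows that $dy/dx$ is affine in $y$. Thus, as observed in [Br],
$$X=a(x)\partial_x+\bigl(b(x)y+c(x)\bigr)\partial_y,\qquad a,b,c\in\mathbb C[x].$$

The vertical lines over the roots of $a$ are invariant. Since the equation $ay'=by+c$ is linear, $x$ makes every trajectory outside these lines an unramified covering of $\mathbb C\setminus a^{-1}(0)$. Now $C\cong\mathbb C^*$ covers neither $\mathbb C$ nor, by Picard's theorem, a plane with two or more punctures. So we may take $a=x^N$ with $N\ge1$. The line $\{x=0\}$ contains exactly one trajectory.

The covering $C\to\mathbb C^*$ has finite degree $d$, since $C$ is not simply connected. Hence
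$$C=\{(s^d,\varphi(s)):s\in\mathbb C^*\}$$
with $\varphi$ holomorphic on $\mathbb C^*$. The function $\varphi$ is meromorphic at $0$. Otherwise Casorati–Weierstrass would give $\overline C\supset\{x=0\}$, contrary to Lemma (3).

Write
$$\frac{b(x)}{x^N}=\frac\lambda x+g'(x),\qquad \lambda\in\mathbb C,\quad g\in\mathbb C[x,x^{-1}].$$
The homogeneous equation has the solution $x^\lambda e^{g(x)}$. So the trajectories off $\{x=0\}$ are the curves
$$L_K:\qquad x=e^\zeta,\quad y=\varphi(e^{\zeta/d})+Ke^{\lambda\zeta+g(e^\zeta)}\qquad(\zeta\in\mathbb C),$$
where $K\in\mathbb C$ and $L_0=C$. If $\lambda\in\mathbb Q$, choose a positive multiple $q$ of $d$ with $q\lambda\in\mathbb Z$. With $s=e^{\zeta/q}$, the parametrization becomes
$$x=s^q,\quad y=\varphi(s^{q/d})+Ks^{q\lambda}e^{g(s^q)}\qquad(s\in\mathbb C^*). \tag{2}$$
There are three possibilities.

**(a) $\lambda\in\mathbb Q$ and $g$ is a polynomial.** By (2), each $L_K$ is a finite covering of $\mathbb C^*$, so it is of type $\mathbb C^*$. The average $f(x)$ of the $d$ branches of $\varphi(x^{1/d})$ solves $x^Ny'=by+c$ and is meromorphic on $\mathbb C$. Hence
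$$(y-f(x))^q\,x^{-q\lambda}e^{-qg(x)}$$
is a nonconstant meromorphic first integral. By Lemma (2), alternative (I) holds.

**(b) $\lambda\in\mathbb Q$ and $g$ has a pole at $0$.** For $K\ne0$, the function $y$ in (2) has an essential singularity at $s=0$. Then $\overline{L_K}\supset\{x=0\}$, so $L_K$ is not proper, by Lemma (3).

**(c) $\lambda\notin\mathbb Q$.** The number $\theta=e^{2\pi id\lambda}$ is not a root of unity. Taking $\zeta=2\pi idj$ shows that $L_K$ contains the points
$$\bigl(1,\ \varphi(1)+Ke^{g(1)}\theta^j\bigr),\qquad j\in\mathbb Z.$$
For $K\neq0$ these points are distinct, and they stay bounded as $j\to+\infty$ or as $j\to-\infty$. By Lemma (3), $L_K$ is not proper.

In cases (b) and (c), the only point of $\{x=1\}$ lying on a proper trajectory is therefore $(1,\varphi(1))$. Hence $d=1$, and alternative (II) holds.

### 4.3. The case $P=x^mz^n$

We show that (I) always holds. Put $W=\mathbb C^2$ if $\ell=0$, and $W=\{x\ne0\}$ if $\ell>0$. Then $(x,z)$ are coordinates on $W$, and $\mathbb C^*$ acts on $W$ by
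$$k\cdot(x,z)=(k^nx,\ k^{-m}z).$$
This action preserves $P$ and $dx/x$.

Choose integers $\mu,\nu$ with $\mu m+\nu n=1$. The formulas $x=t^\mu w^n$ and $z=t^\nu w^{-m}$ define coordinates $(t,w)\in(\mathbb C^*)^2$ on $\{P\ne0\}$. In these coordinates $P=t$ and the action is $w\mapsto kw$. So each nonzero fibre of $P$ is a single orbit, of type $\mathbb C^*$.

**Step 1. The action preserves the foliation on $W$.**

The holonomy between nearby generic fibres is an automorphism of $\mathbb C^*$ homotopic to the identity, so it multiplies $w$ by a constant. Hence the derivative $d\log w/dt$ along trajectories depends only on $t$. The same is then true of $d\log x/dt$, which is the rational function $X(x)/(xX(P))$. So the foliation is given by
$$\frac{dx}{x}=r(P)\,dP,\qquad r\in\mathbb C(t). \tag{3}$$
This equation is invariant under the action.

In particular, the action preserves the singular set $Z\cap W$. Since this set is finite, it consists of fixed points. Thus $X$ has no zero in $W$, except possibly the origin when $\ell=0$.

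**Step 2. Every pole of $r$ is simple and has rational residue.**

Enlarge $Q$ to contain $0$ and the poles of $r$. As $P$ is nonconstant on $C$, every path in $\mathbb C\setminus Q$ lifts to $C$. By (3), $\log x$ changes along the lift by $\int r\,dt$. Note also that the sets
$$\{|x|=\rho,\ |P|\le R\},\qquad \rho,R>0, \tag{4}$$
are compact, because $z^n=P/x^m$ and $y=(z-p(x))/x^\ell$.

Let $t_0$ be a pole of $r$, with residue $\lambda$. Each turn around $t_0$ multiplies $x$ by $e^{2\pi i\lambda}$. If $\lambda\in\mathbb R\setminus\mathbb Q$, this gives infinitely many points of $C$ in one fibre, all with the same $|x|$. They accumulate, by the compactness of (4), contrary to Lemma (3).

Suppose now that $\lambda\notin\mathbb R$ or that the pole is multiple. Let $D$ be any small punctured disc around $t_0$. On a connected component of $C\cap P^{-1}(D)$, the function
$$\log|x|=\operatorname{Re}\int r\,dt+\text{const}$$
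is unbounded above and below. If $\lambda\notin\mathbb R$, this is seen by winding around $t_0$ in the two directions. If the pole is multiple, it is seen by approaching $t_0$ along rays on which the leading term of $\int r\,dt$ is positive, respectively negative.

By connectedness, $|x|$ takes every value $\rho>0$ on $C\cap P^{-1}(D)$. Shrink $D$ and use the compactness of (4). We find that $\overline C\cap P^{-1}(t_0)$ contains a point with $|x|=\rho$ for every $\rho>0$. This again contradicts Lemma (3).

**Step 3. All trajectories are proper.**

Let $q\geq 1$ be a common denominator of the residues of $r$. By Step 2, $M(t)=\exp(-q\int r\,dt)$ is meromorphic on $\mathbb C$. By (3),
$$F=x^qM(P)$$
is a nonconstant meromorphic first integral. All trajectories are proper by Lemma (2).

Moreover, if $\ell>0$ then the line $\{x=0\}$ is invariant. To see this, write $M(t)=t^ju(t)$ with $u$ holomorphic and nonzero at $0$, so that
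$$F=x^{q+mj}z^{nj}u(P).$$
On the line we have $z=p(0)\neq0$ and $P=0$. Hence $F$ or $1/F$ is holomorphic near the line and constant on it. A component of a level curve of a first integral is invariant.

**Step 4. The types of the trajectories.**

Let $L$ be a trajectory on which $P$ is nonconstant. By Step 3, both $L$ and $C$ lie in $W$. By path lifting, both meet any given fibre over $\mathbb C\setminus Q$. That fibre is a single orbit, so Step 1 gives $L=k\cdot C$ for some $k$. Thus $L$ is of type $\mathbb C^*$.

By Lemma (1), every other trajectory is an invariant irreducible component of a fibre of $P$, with the zeros of $X$ removed. A nonzero fibre is of type $\mathbb C^*$ and contains no zero, by Step 1. It remains to consider the components $\{x=0\}$ and $\{z=0\}$ of the zero fibre.

- If $\ell>0$, the curve $\{z=0\}$ is of type $\mathbb C^*$ and lies in $W$, so it contains no zero. The only possible exception is the single trajectory in the line $\{x=0\}$.
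- If $\ell=0$ and $X(0,0)=0$, a trajectory contained in an axis is that axis minus the origin, which is of type $\mathbb C^*$.
- If $\ell=0$ and $X(0,0)\ne0$, at most one axis is invariant, and it is the only possible exception.

So (I) holds.

Finally, (I) and (II) exclude each other, because in (II) there are non-proper trajectories. This proves Theorem 2. ∎

## 5. Comparison with [B1]

**The method.** The division into two cases and the idea of integrating explicitly come from [Br] and [B1]. The simplification is in §4.3. For that case, [B1] uses:

- a Riccati normal form on a finite covering and an invariant-line lemma, both imported from earlier papers;
- a computation with the one-form of times, followed by divisibility arguments;
- a Picard-type theorem for multivalued solutions of differential equations;
- local normal forms at a singular point.

Here the single equation (3) replaces all of these. Its symmetry carries $C$ to every trajectory not contained in a fibre, and the intermediate value theorem controls its poles.

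**The corollaries of [B1].** Corollary 1 of [B1] asserts that a meromorphic first integral always exists. It fails for the field of Theorem 1, by Lemma (2). By Theorem 2, such an integral exists exactly in case (I).

Case (II) gives no counterexample to Corollary 2 of [B1], the analytic Lin–Zaidenberg statement. If $\overline C\ne C$ in case (II), then $\overline C$ is the graph of an entire function $\varphi$. The automorphism $(x,y)\mapsto(x,\,y-\varphi(x)+x)$ sends it to the line $\{y=x\}$.

## References

[AM] S. S. Abhyankar and T. T. Moh, *Embeddings of the line in the plane*, J. Reine Angew. Math. 276 (1975), 148–166.

[Br] M. Brunella, *Sur les courbes intégrales propres des champs de vecteurs polynomiaux*, Topology 37 (1998), 1229–1246.

[B1] A. Bustinduy, *Proper trajectories of type $\mathbb C^*$ of a polynomial vector field on $\mathbb C^2$*, arXiv:1010.6055.

[B2] A. Bustinduy, *On the entire solutions of a polynomial vector field on $\mathbb C^2$*, Indiana Univ. Math. J. 53 (2004), 647–666.

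[B3] A. Bustinduy, *Complements of graphs of meromorphic functions and complete vector fields*, arXiv:1407.4964.

[BG] A. Bustinduy and L. Giraldo, *Completeness is determined by any non-algebraic trajectory*, arXiv:1205.3815.

[Sa] H. Saito, *Fonctions entières qui se réduisent à certains polynômes (I)*, Osaka J. Math. 9 (1972), 293–332.

[S1] M. Suzuki, *Propriétés topologiques des polynômes de deux variables complexes, et automorphismes algébriques de l'espace $\mathbb C^2$*, J. Math. Soc. Japan 26 (1974), 241–257.

[S2] M. Suzuki, *Sur les opérations holomorphes du groupe additif complexe sur l'espace de deux variables complexes*, Ann. Sci. École Norm. Sup. (4) 10 (1977), 517–546.
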